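\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb,framed}
\newcommand{\po}{\mathsf{po}}\newcommand{\rf}{\mathsf{rf}}\newcommand{\mo}{\mathsf{mo}}
\newcommand{\fr}{\mathsf{fr}}\newcommand{\eco}{\mathsf{eco}}\newcommand{\hb}{\mathsf{hb}}
\newcommand{\sw}{\mathsf{sw}}\newcommand{\scb}{\mathsf{scb}}\newcommand{\psc}{\mathsf{psc}}
\newcommand{\spo}{\mathsf{spo}}\newcommand{\ppo}{\mathsf{ppo}}\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Sc}{\mathsf{Sc}}\newcommand{\Fsc}{\mathsf{F_{sc}}}\newcommand{\W}{\mathsf{W}}
\newcommand{\rd}{\mathtt{rd}}\newcommand{\wt}{\mathtt{wr}}\newcommand{\mf}{\mathtt{mf}}
\newcommand{\adt}{\mathsf{A}}\newcommand{\MM}{\mathsf{M}}\newcommand{\Proc}{\mathsf{Proc}}
\newcommand{\qf}{q_{\mathsf{final}}}\newcommand{\lo}{\mathit{lo}}\newcommand{\hi}{\mathit{hi}}
\newcommand{\rel}[1]{\mathrel{#1}}
\newcommand{\preach}[1]{$#1$\texttt{-P-Reach}}\newcommand{\reach}[1]{$#1$\texttt{-Reach}}
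\newcommand{\pspace}{\textsc{PSpace}}\newcommand{\exptime}{\textsc{ExpTime}}
\newcommand{\expspace}{\textsc{ExpSpace}}

\begin{document}
\title{Parameterized Verification under C/C++ and Other Weak Memory Models with Data Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

We study reachability for arbitrarily many identical processes that communicate by reads, writes and fences.
We prove that the problem is undecidable under RC11, the standard formal model of C/C++ concurrency, even for loop-free finite-state processes without read-modify-write instructions.
On the positive side, we give one decision procedure for all memory models that are defined by a single order on accesses and a regular set of causal paths.
It works for every abstract data type whose sequential reachability problem is decidable.
It shows that the problem becomes \exptime-complete if RC11 programs avoid SC fences, if they avoid SC accesses, or if the SC axiom of RC11 is replaced by that of C++20.
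We also obtain results with data types for release-acquire, strong release-acquire and partial store ordering.

\section{Introduction}
\emph{Parameterized verification} asks whether a concurrent program is correct for every number of identical processes.
The answer depends on the \emph{memory model}, which determines the values that a read may return.
Processors and compilers offer models that are weaker than Sequential Consistency (SC), such as total and partial store ordering (TSO and PSO), release-acquire (RA), and the C/C++ models, which combine accesses and fences of several strengths.

Parameterization tends to make verification under weak memory easier.
If there are no read-modify-write (RMW) instructions, a process can be imitated by clones, which repeat its writes whenever they are needed.
For finite-state processes, this leads to \pspace-completeness under TSO~\cite{AAR} and under RA~\cite{KGMC}, although reachability under RA is undecidable for a fixed set of such processes~\cite{CP}.
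Abdulla et al.~\cite{source} extended the TSO result to processes that operate on an abstract data type (ADT), such as a stack or a Petri net, and proposed to study other memory models.

Each of these results rests on an abstraction designed for one model.
This leaves two questions.
Which property of a memory model makes parameterized verification decidable?
And does decidability extend from the RA fragment to the other atomics of C/C++?

We show that the answer to the second question is negative for RC11~\cite{RC11}.
In RC11, SC fences and SC accesses can define two independent time scales on the writes to a variable.
Each variable then stores a monotone map from one scale to the other.
All processes have to agree on these maps, however often they are cloned, and this suffices to encode Post's correspondence problem.
For the first question, we show that having a \emph{single} time scale is a sufficient condition.

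Our contributions are the following.
\begin{itemize}
\item Parameterized reachability under RC11 is undecidable. This holds for loop-free finite-state processes with eleven shared variables that use only relaxed accesses, SC writes and SC fences (Theorem~\ref{thm:undec}).
\item We define \emph{single-order} memory models. Under each of them, and for each ADT $\adt$, parameterized reachability is decidable if and only if reachability is decidable for one finite automaton over $\adt$ (Theorem~\ref{thm:main}). The model may be part of the input. The class contains SC, RA, strong RA, C++20, RC11 without SC fences, and RC11 without SC accesses.
\item Under the last three models the problem is \exptime-complete for finite-state, one-counter and pushdown processes (Theorem~\ref{thm:cpp}). Thus undecidability needs both kinds of SC instructions. Under PSO, these three kinds of processes have the same complexity as under TSO (Theorem~\ref{thm:pso}).
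\end{itemize}
Throughout, shared accesses are atomic, and there are no consume reads and no RMWs.
With RMWs, the problem is undecidable already under RA~\cite{KGMC}.
As in RC11, we exclude cycles of program order and reads-from.
We impose this on C++20 too, whose standard excludes out-of-thin-air values only informally.

\paragraph{Related Work}
The closest works are \cite{source,AAR,KGMC}.
Our ranks and providers are adapted from the pivot abstraction of \cite{AAR,source}, where they are tied to store buffers.
The use of clones comes from the study of leader-contributor systems under SC \cite{Hague,EGM}, and appears for RA as the infinite supply property of \cite{KGMC}.
The latter paper also treats distinguished processes, which we do not consider.
Attaching views to messages is standard in operational semantics of weak memory, e.g., \cite{Kang}.

The undecidability results for a fixed set of processes under RA \cite{AAAK,CP} do not transfer to our setting, in which RA is decidable.
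The parameterized undecidability results of \cite{KGMC} and \cite{data} use compare-and-swap and fresh values from an infinite domain, respectively.
Both features allow a process to distinguish itself from its clones.
Our reduction uses neither.

Describing memory models by regular expressions follows Kater~\cite{Kater}.
Conrado et al.~\cite{robust} show that \emph{robustness} is in \pspace{} for all prefix-closed models of this kind, including RC11.
By Theorem~\ref{thm:undec}, parameterized reachability admits no result of that generality.
It is known that the C++20 wording~\cite{P0668}, which was meant to follow RC11, orders more SC events than RC11 does~\cite{LWG}.
We show that this difference affects decidability.

Our undecidability proof passes through a problem on actions of free groups on the real line (see \cite{DNR} for background).
It is similar in spirit to the undecidable word problem for finitely presented lattice-ordered groups~\cite{GG}, but we do not use that result.

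\section{Preliminaries}
For binary relations, $R;S$ is composition, and $R^?$, $R^+$, $R^*$ are the reflexive, transitive and reflexive-transitive closures.
Composition binds more tightly than union.
The identity relation on a set $X$ is $[X]$.
A relation $R$ is \emph{acyclic} if $R^+$ is irreflexive.
The letters of a word $u$ are $u[0],\dots,u[|u|-1]$.

\section{Abstract Data Types (ADT)}
As in \cite{source}, an ADT $\adt$ is a labelled transition system with one initial value and a finite set of labels, called \emph{operations}.
Examples are the trivial ADT without operations, a counter with zero tests, a stack, a stack of order $n$, and the markings of a Petri net.

An \emph{automaton over $\adt$} is a finite automaton whose transitions are labelled by $\mathtt{skip}$ or by operations of $\adt$.
The problem \reach{\mathcal M(\adt)} asks whether a given state is reachable from the initial state and the initial value.
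A \emph{register machine} has, in addition, finitely many registers over a finite domain, which are initially $0$ and can be set to and compared with constants.
Its state reachability problem is \reach{\mathcal R(\adt)}.

\section{Weak Memory with an Abstract Data Type: $\MM(\adt)$}

\noindent\textbf{Syntax.}
Fix a set of $k\ge1$ shared variables over a finite domain, all with the initial value $d_{\mathsf{init}}$.
The \emph{memory instructions} are reads $\rd_o(x,d)$, writes $\wt_o(x,d)$ and fences $\mf_o$.
The \emph{mode} $o$ is one of $\mathsf{rlx},\mathsf{acq},\mathsf{sc}$ for a read, one of $\mathsf{rlx},\mathsf{rel},\mathsf{sc}$ for a write, and one of $\mathsf{acq},\mathsf{rel},\mathsf{acqrel},\mathsf{sc}$ for a fence.
We omit the mode $\mathsf{rlx}$.
A process description $\Proc$ is an automaton over $\adt$ whose transitions may also carry memory instructions.

\smallskip\noindent\textbf{Executions.}
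A \emph{thread} is a finite run of $\Proc$ from the initial state and the initial ADT value.
Its \emph{events} are the occurrences of memory instructions in it, ordered by the program order $\po$.
Reads and writes are \emph{accesses}.

A \emph{pre-execution} consists of finitely many threads and a relation $\rf$.
Every read $r$ either has exactly one \emph{source} $w\rel\rf r$, which is a write with the same variable and value, or has no source and reads $d_{\mathsf{init}}$.
In the second case $r$ is \emph{initial}.
We require $\po\cup\rf$ to be acyclic.

An \emph{execution} has in addition a modification order $\mo$, the union of strict total orders on the writes to each variable.
The relation $\fr$ leads from a read to all writes that are $\mo$-after its source, and from an initial read to all writes to its variable.
Let $\eco=(\rf\cup\mo\cup\fr)^+$.
Give the $i$-th write to a variable the position $\pos=2i$, its readers the position $2i+1$, and initial reads the position $1$.
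Then $e\rel\eco e'$ holds exactly if $e,e'$ access the same variable and $\pos(e)<\pos(e')$.

We write $R_=$ for the pairs of $R$ that access the same variable, and $R_{\neq}$ for the other pairs of $R$.
The sets of reads, writes and fences are $\mathsf R,\W,\mathsf F$.
The events of mode $\mathsf{sc}$ form the set $\Sc$, and $\Fsc=\mathsf F\cap\Sc$.
The set $\mathsf{Rel}$ contains the writes and fences of mode $\mathsf{rel}$, $\mathsf{acqrel}$ or $\mathsf{sc}$.
The set $\mathsf{Acq}$ contains the reads and fences of mode $\mathsf{acq}$, $\mathsf{acqrel}$ or $\mathsf{sc}$.

\smallskip\noindent\textbf{The C/C++ models.}
A memory model specifies which executions are \emph{consistent}.
For our instructions, RC11 \cite{RC11} uses the relations
\begin{align*}
\sw&=[\mathsf{Rel}];([\mathsf F];\po)^?;[\W];\po_=^?;\rf;(\po;[\mathsf F])^?;[\mathsf{Acq}],
\qquad \hb=(\po\cup\sw)^+,\\
\scb&=\po\ \cup\ \po_{\neq};\hb;\po_{\neq}\ \cup\ \hb_=\ \cup\ \mo\ \cup\ \fr,\\
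\psc&=([\Sc]\cup[\Fsc];\hb^?);\scb;([\Sc]\cup\hb^?;[\Fsc])
\ \cup\ [\Fsc];(\hb\cup\hb;\eco;\hb);[\Fsc].
\end{align*}
An execution is \emph{coherent} if $\hb;\eco$ is irreflexive, that is, if $\pos$ does not decrease along $\hb_=$.
It is RC11-consistent if it is coherent and $\psc$ is acyclic.

C++20 \cite{P0668} drops the factor $\po_=^?$ from $\sw$.
With $\spo=\po\cup\po;\hb;\po$, it requires coherence and acyclicity of
\[
\psc_{20}=[\Sc];\spo;[\Sc]\ \cup\ ([\Sc]\cup[\Fsc];\hb);\eco;([\Sc]\cup\hb;[\Fsc]).
\]
(The relation ``strongly happens before'' of the standard is generated by $\spo$ and by synchronization between SC events. The second term covers the latter.)

\smallskip\noindent\textbf{Further models.}
SC requires $\po\cup\eco$ to be acyclic.
RA requires coherence for $\hb=(\po\cup\rf)^+$, and strong RA (SRA) requires moreover that $\hb\cup\mo$ is acyclic \cite{LGV}.
PSO is recalled in Appendix~\ref{app:pso}.
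These models ignore the modes.

\section{Parameterized Reachability in $\MM(\adt)$}
For a memory model $\MM$, we consider the following problem.
\begin{framed}
\noindent\textbf{\preach{\MM(\adt)}:}

\noindent\textbf{Given:} A process description $\Proc$ over $\adt$ and a state $\qf$.

\noindent\textbf{Decide:} Is there an $\MM$-consistent execution, with any number of threads, in which some thread ends in $\qf$?
\end{framed}

\subsection{Single-Order Models}
A \emph{path} in a pre-execution is a sequence of events $e_0,\dots,e_n$ in which each step is either a $\po$-step to the next event of the same thread, or an $\rf$-step from a write to one of its readers.
Its \emph{word} is $\langle\mathsf{start},\ell_0\rangle\langle\kappa_1,\ell_1\rangle\cdots\langle\kappa_n,\ell_n\rangle$, where $\ell_i$ is the instruction of $e_i$ and $\kappa_i\in\{\po,\rf\}$ is the kind of the $i$-th step.
For $n\geq1$, its \emph{origin} is $e_0$ if $\kappa_1=\po$, and $e_1$ if $\kappa_1=\rf$.

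\begin{definition}
Let $N$ be a nondeterministic finite automaton.
An \emph{$N$-path} is a path of positive length between two accesses whose word is accepted by $N$.
The relation $N^\downarrow$ consists of the pairs $(e,e')$, $e\neq e'$, such that some $N$-path has origin $e$ and ends in $e'$.
In the \emph{single-order model} $\MM_N$, an execution is consistent if $\eco\cup N^\downarrow$ is acyclic.
\end{definition}
In other words, the accesses can be placed on one time line that respects $N^\downarrow$ and on which every read sees the latest write.
If a path begins with an $\rf$-step, its constraint is attached to the time of the read.
This convention will allow us to postpone the writes of clones.

\begin{proposition}\label{prop:models}
SC, RA, SRA, C++20, RC11 without SC accesses, and RC11 without SC fences are single-order models.
In each case, $N$ can be computed from $\Proc$ in polynomial time.
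\end{proposition}
The proof is in Appendix~\ref{app:models}.

\subsection{The Rank Abstraction}
Fix $N$.
We show that it suffices to know where an access lies on the time line relative to the first writes of the $k$ variables.

A \emph{ranking} of a pre-execution consists of a map $\pi$ from variables to $\{1,\dots,k\}$ and a map $\rho$ from accesses to $\{0,\dots,k\}$ such that:
\begin{itemize}
\item[(R1)] $\rho(r)<\pi(x)$ for all initial reads $r$ of $x$, and $\pi(x)\le\rho(w)$ for all writes $w$ to $x$;
\item[(R2)] $\rho$ does not decrease along $\rf\cup N^\downarrow$.
\end{itemize}
It is \emph{tight} if every non-initial read has the same rank as its source.

\emph{Trees} are pre-executions defined inductively.
A tree consists of a \emph{root} thread and, for each non-initial read $r$ of the root, a separate tree whose root ends with the source of $r$.

\begin{lemma}\label{lem:rank}
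Every $\MM_N$-consistent execution has a ranking.
\end{lemma}
\begin{proof}
Extend $\eco\cup N^\downarrow$ to a total order on the accesses.
Call the first write to a variable its \emph{pivot}.
Let $\rho(e)$ be the number of pivots up to and including $e$.
Let $\pi(x)$ be the rank of the pivot of $x$, or $k$ if $x$ is never written.
Then (R2) and the second half of (R1) are immediate.
An initial read of $x$ precedes the pivot of $x$ by $\fr$, so its rank is smaller.
If there is no such pivot, all ranks are below $k$.\qed
\end{proof}

\begin{lemma}\label{lem:unfold}
Every thread of a ranked pre-execution is the root of a tightly ranked tree.
\end{lemma}
\begin{proof}
Start with a copy of the thread.
For each copy of a non-initial read with source $w$, add a fresh copy of the thread of $w$, cut directly after $w$, and use its last event as the source.
Repeat this for the new threads.
The construction terminates since $\po\cup\rf$ is acyclic.

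Keep $\pi$.
Every access inherits the rank of its original, except that the last write of a non-root thread takes the rank of its reader.
By (R2), this can only raise the rank of the write, so (R1) still holds.

Consider an $N$-path of the tree with origin $e$ and end $e'\neq e$.
Replacing all events by their originals gives an $N$-path with the same word.
The path leaves $e$ by a $\po$-step, either by the definition of the origin or because $e$ is a read.
So $e$ is not last in its thread and has kept its rank.
The rank of $e'$ has not decreased.
Hence (R2) holds.\qed
\end{proof}

\begin{lemma}\label{lem:order}
Every tightly ranked tree extends to an $\MM_N$-consistent execution.
Moreover, $\eco\cup N^\downarrow$ is contained in a total order $<$ on the accesses along which ranks do not decrease.
\end{lemma}
\begin{proof}
List the events of the root in program order.
Directly before each non-initial read, insert the recursively defined list of its subtree.
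The list respects $\po\cup\rf$, and every non-initial read directly follows its source.
Let $<$ order the accesses by rank, and accesses of equal rank as in the list.
Let $\mo$ be induced by $<$.

We have $N^\downarrow\subseteq{<}$, by (R2) and because paths go forward in the list.
By tightness, every non-initial read directly follows its source also in $<$.
It therefore precedes all writes that are $\mo$-after its source.
By (R1), an initial read precedes all writes to its variable.
So $\rf$, $\mo$ and $\fr$ are contained in $<$.\qed
\end{proof}
By the three lemmas, $\qf$ is reachable under $\MM_N$ if and only if there is a tightly ranked tree whose root ends in $\qf$.

\section{Simulating Ranked Trees by Automata}\label{sec:prov}
We now construct tightly ranked trees one thread at a time.

\smallskip\noindent\textbf{Views.}
Let $S$ be the state set of $N$.
A \emph{view} is a map $v:S\to\{0,\dots,k\}$.
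For a letter $a$, let $(v\cdot a)(s')$ be the maximum of $v(s)$ over all transitions $s\xrightarrow{a}s'$ of $N$, where $\max\emptyset=0$.
The view $\iota_i$ has value $i$ on the initial states and $0$ elsewhere.

Consider a tree and a map $\rho$ from accesses to $\{0,\dots,k\}$ that agrees on every read and its source.
For an event $e$, let $v_e(s)$ be the largest rank of an access from which there is a path to $e$ whose word takes $N$ from an initial state to $s$.
Define $u_e(s)$ in the same way, using only paths of positive length.
If $e$ has instruction $\ell$, predecessor $e^-$ in its thread, and source $w$, then
\begin{equation}\label{eq:view}
u_e=\max\bigl(v_{e^-}\cdot\langle\po,\ell\rangle,\ v_w\cdot\langle\rf,\ell\rangle\bigr),\qquad
v_e=\max\bigl(u_e,\ \iota_{\rho(e)}\cdot\langle\mathsf{start},\ell\rangle\bigr).
\end{equation}
Maxima are pointwise, and a term is omitted if $e^-$, $w$ or $\rho(e)$ does not exist.
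The origin of an $N$-path has the same rank as its first event.
Therefore (R2) is equivalent to
\begin{equation}\label{eq:check}
u_e(s)\le\rho(e)\quad\text{for all accesses $e$ and all accepting states $s$.}
\end{equation}
The \emph{message} of a write $w$ with instruction $\ell$ is $\langle\ell,\rho(w),v_w\rangle$.
There are at most $|\Proc|\cdot(k+1)^{|S|+1}$ possible messages.

\smallskip\noindent\textbf{Providers.}
Given $\pi$ and a set $Z$ of messages, the \emph{provider} $P(\pi,Z)$ is the following automaton over $\adt$.
It simulates $\Proc$ and stores the view of the latest event in its state, starting with the zero view.
It executes $\mathtt{skip}$ and ADT operations unchanged.
At an access, it guesses a rank, subject to (R1).
At a read, it either treats the read as initial, which requires the value $d_{\mathsf{init}}$, or selects from $Z$ a message with the same variable, value and rank.
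At each event it updates the view by \eqref{eq:view}, and it blocks if \eqref{eq:check} fails.
After a write, it may stop in a special state that names the message of the write.
If that state is reachable, we say that the provider \emph{delivers} the message.

Let $Z_0=\emptyset$, and let $Z_{n+1}$ be the set of messages that $P(\pi,Z_n)$ delivers.
Measure the depth of a tree in threads.
We claim that $Z_n$ consists of the messages of those writes that end the root of a tree of depth at most $n$ with a tight ranking $(\pi,\rho)$.

Indeed, a path that ends in a subtree lies entirely in that subtree.
Attaching a subtree to a reader therefore changes neither its views nor the validity of (R1) and \eqref{eq:check} in it.
By \eqref{eq:view}, the conditions on the root depend on each subtree only through the message of its last write.
These are exactly the conditions that the provider checks, so the claim follows by induction on $n$.

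The sets $Z_n$ increase and reach a limit $Z_\infty$ after at most exponentially many rounds.
By the same argument, $P(\pi,Z_\infty)$ can reach $\qf$, with some view, if and only if some tree with a tight ranking $(\pi,\rho)$ has a root that ends in $\qf$.
Each round takes one reachability query per message, the providers have exponential size, and there are $k^k$ choices of $\pi$.
Conversely, an automaton over $\adt$ is a process description without memory instructions.
We have proved the following.

\begin{theorem}\label{thm:main}
\preach{\MM_N(\adt)} is decidable in deterministic exponential time with an oracle for \reach{\mathcal M(\adt)}, even if $N$ is part of the input.
It is decidable if and only if \reach{\mathcal M(\adt)} is decidable.
\end{theorem}

\section{Instantiations of ADTs and Memory Models}

\begin{theorem}\label{thm:adts}
Under single-order models, parameterized reachability is in \exptime{} for the trivial ADT, a counter or a stack, in $n$-\exptime{} for a stack of order $n$, and \expspace-complete for Petri nets.
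\end{theorem}
\begin{proof}
Pushdown reachability is decidable in polynomial time, and reachability for stacks of order $n\ge2$ is in $(n-1)$-\exptime{} \cite{Eng}.
Theorem~\ref{thm:main} gives the first two bounds.

For Petri nets, encode the state of a provider in binary with polynomially many additional places.
Rackoff's bound \cite{Rack} on the length of a shortest covering run is doubly exponential in a polynomial of the number of places and the bit size of the weights, and does not depend on the number of transitions.
Hence every query can be answered in exponential space.
Hardness is inherited from coverability \cite{Lipton}.\qed
\end{proof}

\begin{theorem}\label{thm:cpp}
Under C++20, under RC11 without SC fences, and under RC11 without SC accesses, parameterized reachability is \exptime-complete for the trivial ADT, a counter or a stack.
Hardness holds for loop-free finite-state processes without SC instructions.
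\end{theorem}
\begin{proof}
Membership follows from Proposition~\ref{prop:models} and Theorem~\ref{thm:adts}.
For hardness, we use the \exptime-hard problem of deciding whether bottom-up tree automata $B_1,\dots,B_n$ over constants and binary symbols accept a common term \cite{Seidl}.

For $b\in\mathbb Z_3$, take a variable $y^b$, and a variable $x^b_{i,q}$ for each $i$ and each state $q$ of $B_i$.
The initial value is $0$.
A thread chooses $b$ and a symbol $a$, and proceeds as follows.
\begin{enumerate}
\item For $i=1,\dots,n$, it \emph{announces} a state $q$ of $B_i$ by executing $\wt(x^b_{i,q'},1)$ for all $q'\ne q$. It then forgets $q$.
\item It executes $\mf_{\mathsf{rel}}$.
\item If $a$ is binary, it executes $\rd_{\mathsf{acq}}(y^{b+1},1)$ and $\rd_{\mathsf{acq}}(y^{b+2},1)$. We call the threads of the two sources its \emph{children}.
\item For $i=1,\dots,n$, it chooses a rule $a(q_1,q_2)\to q$ of $B_i$ and reads $0$ from $x^b_{i,q}$, $x^{b+1}_{i,q_1}$ and $x^{b+2}_{i,q_2}$. If $a$ is a constant, it chooses a rule $a\to q$ and performs only the first read.
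\item It executes $\wt(y^b,1)$. If all chosen rules lead to accepting states, it enters $\qf$.
\end{enumerate}
The description is loop-free and has polynomial size.

The reads of step 4 are initial.
They are $\hb$-after the announcements of the thread and of its children.
By coherence, $q,q_1,q_2$ must therefore be the states announced by these three threads.
By induction along $\po\cup\rf$, every thread that reaches step 5 has a term on which each $B_i$ can reach the announced state.
So reachability of $\qf$ gives a common accepted term.

Conversely, given such a term and accepting runs on it, use one thread per node.
Between threads, $\hb$ leads only from steps 1--2 of a child to steps 3--5 of its parent.
It does not continue upwards, because the only release event of the parent is in step 2.
No thread accesses a variable twice, and in steps 3--5 no parent accesses a variable that a child wrote in step 1.
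Hence $\hb_=$ is empty, and every choice of $\mo$ is consistent.\qed
\end{proof}

Under PSO a thread can read its own write before the write reaches the memory.
Appendix~\ref{app:pso} eliminates these reads and applies the rank abstraction to obtain the following.

\begin{theorem}\label{thm:pso}
\preach{\mathsf{PSO}(\adt)} is decidable in polynomial space with queries of polynomial size to \reach{\mathcal R(\adt)}.
Conversely, \reach{\mathcal R(\adt)} reduces to it in polynomial time.
In particular, it is \pspace-complete for the trivial ADT and for a counter, and \exptime-complete for a stack.
\end{theorem}

\section{Undecidability under RC11}
The reduction goes through a problem about monotone maps.
Let $\Gamma$ be a finite alphabet.
An \emph{action} interprets every $a\in\Gamma$ as an increasing bijection of $\mathbb R$, and the letter $a^{-1}$ as its inverse.
Such maps are continuous.
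A word over $\Gamma\cup\Gamma^{-1}$ denotes the composition of its letters, the rightmost being applied first.

\begin{framed}
\noindent\textbf{\texttt{Descent}:}

\noindent\textbf{Given:} Regular languages $L_1,\dots,L_m$ over $\Gamma\cup\Gamma^{-1}$.

\noindent\textbf{Decide:} Is there an action under which every $L_j$ contains a word $u$ with $u(0)<0$?
\end{framed}

\subsection{Simulating Post's Correspondence Problem by Descent}
A \emph{formula} $\Phi(t)$ is built by conjunction and disjunction from atoms $u(t)<v(t)$, where $u,v$ are words.
Although \texttt{Descent} only asks for the existence of words, it can express that a formula holds on a whole interval.

\begin{lemma}\label{lem:forall}
From formulas $\Psi,\Phi$ and a letter $b\in\Gamma$, one can compute an instance of \texttt{Descent} whose solutions are the actions that satisfy $0<b(0)$, $\Psi(0)$, and $\Phi(t)$ for all $t\in[0,b(0)]$.
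\end{lemma}
\begin{proof}
Add the conjunct $t<b(t)$ to $\Psi$.
Rewrite each atom as $v^{-1}u(t)<t$, and put both formulas in conjunctive normal form.
A clause is now a finite set $C$ of words, and it holds at $t$ if some word of $C$ moves $t$ to the left.
For each clause $C$ of $\Psi$, take the language $C$.
For each clause $C$ of $\Phi$, take the language $C^*b$.

Assume $0<b(0)$.
If $C$ holds on $[0,b(0)]$, then by compactness there is $\varepsilon>0$ such that each point of the interval is moved left by at least $\varepsilon$ by some word of $C$.
Finitely many such moves take $b(0)$ below $0$.
If $C$ fails at some $t\in[0,b(0)]$, then every word of $C$ maps $[t,\infty)$ into itself.
So $u(0)\ge t\ge0$ for all $u\in C^*b$.\qed
\end{proof}

An instance of Post's correspondence problem (PCP) is a finite list of pairs $(\alpha_i,\beta_i)$ of nonempty words over $\{0,1\}$.
It is undecidable whether there are $K\ge1$ and indices $i_0,\dots,i_{K-1}$ with $\alpha_{i_0}\cdots\alpha_{i_{K-1}}=\beta_{i_0}\cdots\beta_{i_{K-1}}$ \cite{Post}.

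We use eight letters: $s,b,g,c$, and $\lo_\gamma,\hi_\gamma$ for $\gamma\in\{\alpha,\beta\}$.
The point $p_n=s^n(0)$ represents the number $n$.
The direction in which $c$ moves $p_n$ is letter $n$ of the common word.
The points $\lo_\gamma(p_h)$ and $\hi_\gamma(p_h)$ enclose the position at which the factor $\gamma_{i_h}$ begins.
The map $g$ exempts the points with $t<g(t)$ from these obligations.

Let $\mathsf{Step}_i(t)$ be the conjunction of the following atoms, for $\gamma\in\{\alpha,\beta\}$ and $0\le j<|\gamma_i|$:
\begin{align}
&\lo_\gamma\, s(t)<s^{|\gamma_i|}\,\lo_\gamma(t),\qquad s^{|\gamma_i|}\,\hi_\gamma(t)<\hi_\gamma\, s(t),\label{eq:move}\\
&c\,s^j\,\hi_\gamma(t)<s^j\,\lo_\gamma(t)\qquad\text{if }\gamma_i[j]=0,\label{eq:zero}\\
&s^j\,\hi_\gamma(t)<c\,s^j\,\lo_\gamma(t)\qquad\text{if }\gamma_i[j]=1.\label{eq:one}
\end{align}
Define further
\begin{align*}
\mathsf{Go}(t)&:\ g\,s(t)<s(t)\ \wedge\ \textstyle\bigvee_i\mathsf{Step}_i(t),\\
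\mathsf{End}(t)&:\ \hi_\alpha(t)<s\,\lo_\beta(t)\ \wedge\ \hi_\beta(t)<s\,\lo_\alpha(t),\\
\Phi(t)&:\ t<s(t)\ \wedge\ \bigl(t<g(t)\vee\mathsf{Go}(t)\vee\mathsf{End}(t)\bigr),\\
\Psi(t)&:\ s\,b(t)<g\,b(t)\ \wedge\ \mathsf{Go}(t)\ \wedge\ \textstyle\bigwedge_\gamma\ \lo_\gamma(t)<t<\hi_\gamma(t).
\end{align*}

\begin{lemma}\label{lem:pcp}
The PCP instance has a solution if and only if some action satisfies $0<b(0)$, $\Psi(0)$, and $\Phi$ on $[0,b(0)]$.
\end{lemma}
\begin{proof}
\emph{From an action to a solution.}
Let $B=b(0)$.
Since $0<s(0)$, the sequence $p_n$ is strictly increasing.
For $t\in[B,s(B)]$ we have $g(t)\ge g(B)>s(B)\ge t$.

Suppose $p_h\in[0,B]$ satisfies $\mathsf{Go}$, as $p_0$ does.
Then $p_{h+1}\le s(B)$ and $g(p_{h+1})<p_{h+1}$, so $p_{h+1}<B$.
By $\Phi$, the point $p_{h+1}$ satisfies $\mathsf{Go}$ or $\mathsf{End}$.
The sequence cannot stay in $[0,B]$ forever, since its limit would be a fixed point of $s$, contrary to $\Phi$.
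So there is $K\ge1$ such that $\mathsf{End}(p_K)$ holds, and for each $h<K$ there is an index $i_h$ such that $\mathsf{Step}_{i_h}(p_h)$ holds.

Let $n_\gamma(h)=|\gamma_{i_0}\cdots\gamma_{i_{h-1}}|$.
By $\Psi(0)$, \eqref{eq:move} and induction,
\[
\lo_\gamma(p_h)<p_{n_\gamma(h)}<\hi_\gamma(p_h)\qquad(0\le h\le K).
\]
Let $h<K$, $j<|\gamma_{i_h}|$ and $n=n_\gamma(h)+j$.
Then $s^j\lo_\gamma(p_h)<p_n<s^j\hi_\gamma(p_h)$.
If $\gamma_{i_h}[j]=0$, then \eqref{eq:zero} gives
$c(p_n)<c\,s^j\hi_\gamma(p_h)<s^j\lo_\gamma(p_h)<p_n$.
If $\gamma_{i_h}[j]=1$, then \eqref{eq:one} gives $c(p_n)>p_n$ in the same way.
So the two concatenations agree on their common positions.
Finally, $\mathsf{End}(p_K)$ gives $p_{n_\alpha(K)}<p_{n_\beta(K)+1}$ and $p_{n_\beta(K)}<p_{n_\alpha(K)+1}$, so they have equal length.

\emph{From a solution to an action.}
Let $i_0,\dots,i_{K-1}$ be a solution with common word $y$, and define $n_\gamma(h)$ as above.
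Put $s(t)=t+1$ and $b(t)=t+K+1$.
For $0\le h\le K$, put
\[
\lo_\gamma(h)=n_\gamma(h)-\tfrac{h+1}{16(K+1)},\qquad
\hi_\gamma(h)=n_\gamma(h)+\tfrac{h+1}{16(K+1)}.
\]
For $0\le n<|y|$ and $|t-n|\le\frac1{16}$, put $c(t)=t-\frac14$ if $y[n]=0$, and $c(t)=t+\frac14$ otherwise.
These partial maps are increasing, since the words $\gamma_i$ are nonempty.
Extend them piecewise linearly to bijections.

The atoms \eqref{eq:move} hold at $h<K$ because the error term grows with $h$.
The atoms \eqref{eq:zero}, \eqref{eq:one} and those of $\mathsf{End}(K)$ hold because it is at most $\frac1{16}$.
By continuity there is $0<\eta<\frac14$ such that $\mathsf{Step}_{i_h}$ holds on $[h-\eta,h+\eta]$ for all $h<K$, and $\mathsf{End}$ holds on $[K-\eta,K+\eta]$.

Choose $0<\eta_0<\dots<\eta_K=\eta$ and let $J_h=[h-\eta_h,h+\eta_h]$.
For $t\le K+\eta$, put
\[
g(t)=t+\tfrac12\min_{0\le h\le K}\bigl(|t-h|-\eta_h\bigr),
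\]
and continue with slope $3$ beyond $K+\eta$.
This is an increasing bijection.
It satisfies $g(t)<t$ in the interior of each $J_h$, and $g(t)>t$ outside their union.
If $t\in J_h$ and $h<K$, then $t+1$ is in the interior of $J_{h+1}$, so $\mathsf{Go}(t)$ holds.
On $J_K$, the formula $\mathsf{End}$ holds.
Thus $\Phi$ holds everywhere.
Finally, $g(K+1)=K+3-2\eta>K+2$, and $\Psi(0)$ follows.\qed
\end{proof}

Lemmas~\ref{lem:forall} and~\ref{lem:pcp} give the following.
\begin{theorem}\label{thm:descent}
\texttt{Descent} is undecidable, even for $|\Gamma|=8$.
\end{theorem}

\subsection{Simulating Descent by RC11}
Given $L_1,\dots,L_m$, take finite automata $D_1,\dots,D_m$ with disjoint state sets that accept these languages when reading from right to left.
The shared variables are $z$, $\mathit{done}$, and those of $X=\{x_a\mid a\in\Gamma\}\cup\{x_*\}$.
The initial value is $0$, and it is never written.
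For a transition $\delta$ with letter $a$, let $(x_\delta,y_\delta)=(x_a,x_*)$.
For a transition $\delta$ with letter $a^{-1}$, let $(x_\delta,y_\delta)=(x_*,x_a)$.

A thread nondeterministically takes one of four roles.
\begin{itemize}
\item A \emph{timer} for an automaton state $q$ executes an entry, then $\mf_{\mathsf{sc}}$, then an exit.
 \begin{itemize}
 \item The entry is $\rd(y_\delta,\langle\delta,3\rangle)$ for a transition $\delta$ into $q$. If $q$ is initial, the entry may instead be $\wt(z,1)$, and we then call the fence a \emph{start fence}.
 \item The exit is $\wt(x_\delta,\langle\delta,1\rangle)$ for a transition $\delta$ out of $q$. If $q$ is accepting in $D_j$, the exit may instead be $\rd(z,0);\wt(\mathit{done},j)$. A fence followed by $\rd(z,0)$ is an \emph{end fence}.
 \end{itemize}
\item A \emph{bridge} for $\delta$ executes $\rd(x_\delta,\langle\delta,1\rangle);\ \wt_{\mathsf{sc}}(x_\delta,1);\ \wt_{\mathsf{sc}}(y_\delta,\langle\delta,2\rangle)$.
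\item A \emph{relay} for $\delta$ executes $\rd(y_\delta,\langle\delta,2\rangle);\ \wt(y_\delta,\langle\delta,3\rangle)$.
\item A \emph{collector} executes $\rd(\mathit{done},1);\dots;\rd(\mathit{done},m)$ and enters $\qf$.
\end{itemize}
This description is finite-state and loop-free.
Its only acquire events are the fences.
A read before a fence has its source in a relay, and a relay has no release event.
Hence $\sw$ is empty and $\hb=\po$ in every execution.

The values ensure that a fence $F'$ with entry $\rd(y_\delta,\langle\delta,3\rangle)$ is the end of a \emph{$\delta$-link}
\[
F\xrightarrow{\ \po\ }w_1\xrightarrow{\ \rf;\po\ }w_2\xrightarrow{\ \po\ }w_3\xrightarrow{\ \rf;\po\ }w_4\xrightarrow{\ \rf;\po\ }F'.
\]
Here $F$ and $w_1$ belong to a timer for the source state of $\delta$, the SC writes $w_2,w_3$ belong to a bridge, and $w_4$ belongs to a relay.
The writes $w_1,w_2$ are to $x_\delta$, and $w_3,w_4$ are to $y_\delta$.
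Intuitively, the link converts fence time into access time on $x_\delta$ and converts it back on $y_\delta$.

\begin{lemma}\label{lem:sound}
If $\qf$ is reachable under RC11, then the \texttt{Descent} instance has a solution.
\end{lemma}
\begin{proof}
Take a consistent execution that reaches $\qf$.
Every end fence is related to every start fence by $\po;\fr;\po$ through $z$, and hence by $\psc$.
So there is an injective map $\tau$ from the SC events to the integers that increases along $\psc$, is negative on end fences, and is positive on start fences.

For a write $w$ to a variable of $X$, let $\mu(w)$ be the largest $\tau(F)$ over the fences $F$ with $F\rel{\po;\mo^?}w$.
If there is none, let $\mu(w)=\min\tau-1$.
Put $\theta(w)=\mu(w)+\varepsilon\cdot\pos(w)$, where $\varepsilon>0$ is so small that the second term is always below $1$.
Then:
\begin{itemize}
\item[(a)] $\theta$ strictly increases along $\mo$.
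\item[(b)] If $F\rel\po w$ for a fence $F$, then $\tau(F)<\theta(w)$.
\item[(c)] If $w\rel{\rf;\po}F'$ for a fence $F'$, then $\theta(w)<\tau(F')$.
\end{itemize}
Items (a) and (b) hold by definition.
For (c), every fence $F$ counted in $\mu(w)$ satisfies $F\rel{\hb;\eco;\hb}F'$.
So $\mu(w)\le\tau(F')-1$.

On the SC writes to $x\in X$, both $\theta$ and $\tau$ strictly increase along $\mo$.
Hence there is an increasing bijection $f_x$ of $\mathbb R$ with $f_x(\theta(w))=\tau(w)$ for all these writes.
Interpret $a\in\Gamma$ as $f_{x_*}^{-1}f_{x_a}$.
Then the letter of each transition $\delta$ acts as $f_{y_\delta}^{-1}f_{x_\delta}$.

In a $\delta$-link, coherence gives $w_1\rel\mo w_2$ and $w_3\rel\mo w_4$.
Also $w_2\rel\psc w_3$.
By (a)--(c),
\[
f_{x_\delta}(\tau(F))<f_{x_\delta}(\theta(w_2))=\tau(w_2)<\tau(w_3)=f_{y_\delta}(\theta(w_3))<f_{y_\delta}(\tau(F')).
\]
So the letter of $\delta$ maps $\tau(F)$ to a point below $\tau(F')$.

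Fix $j$.
The collector reads $j$ from a timer with an end fence $F_{\mathsf{end}}$ for an accepting state of $D_j$.
Follow links backwards from this fence.
Since $\po\cup\rf$ is acyclic, we arrive at a start fence $F_{\mathsf{start}}$.
The links form an accepting run of $D_j$ on a word $u\in L_j$.
By monotonicity,
$u(0)<u(\tau(F_{\mathsf{start}}))\le\tau(F_{\mathsf{end}})<0$.\qed
\end{proof}

\begin{lemma}\label{lem:complete}
If the \texttt{Descent} instance has a solution, then $\qf$ is reachable under RC11.
\end{lemma}
\begin{proof}
Take an action and words $u_j\in L_j$ with $u_j(0)<0$.
These words are nonempty.
Let $f_{x_a}$ be the map denoted by $a$, and let $f_{x_*}$ be the identity.
For each $j$, build a chain of timers, bridges and relays from a start fence to an end fence, whose links follow an accepting run of $D_j$ on $u_j$.
Add a collector that reads the $m$ writes to $\mathit{done}$.
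The relation $\po\cup\rf$ is acyclic.

Assign pairwise distinct real numbers $\theta$ to the fences and to the writes to $X$.
Proceed along each chain, starting with a positive value, such that in each $\delta$-link
\begin{gather*}
\theta(F)<\theta(w_1)<\theta(w_2),\qquad f_{x_\delta}(\theta(w_2))<f_{y_\delta}(\theta(w_3)),\\
\theta(w_3)<\theta(w_4)<\theta(F').
\end{gather*}
As the starting value and all gaps tend to $0$, the value of the end fence of chain $j$ tends to $u_j(0)$.
So we can make all end fences negative.
Give each read of a variable of $X$ the $\theta$-value of its source, and each access to $z$ the $\theta$-value $0$.

Let $\mo$ order the writes to each variable of $X$ by $\theta$, the writes to $\mathit{done}$ by $j$, and the writes to $z$ arbitrarily.
Then $\theta$ does not decrease along $\eco$ on $X\cup\{z\}$.
In each timer, $\theta$ strictly increases from the entry to the fence, and from the fence to the first access of the exit.

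\emph{Coherence.}
Recall that $\hb=\po$.
The reads of the collector follow $\mo$.
Any other pair in $\po_=$ consists of a read of a variable of $X$ and a later write with larger $\theta$.
So $\pos$ increases along $\hb_=$.

\emph{Acyclicity of $\psc$.}
We have $\scb\subseteq\po\cup\mo\cup\fr$.
In its own thread, a fence is preceded neither by an SC event nor by a write to $X$.
Hence no $\psc$-edge leads from an SC write to a fence.
A cycle would thus consist only of fences or only of SC writes.

An edge between fences has the form $F\rel\po e\rel\eco e'\rel\po F'$.
Here $e'$ is an entry, so $e$ and $e'$ access a variable of $X\cup\{z\}$.
It follows that $\theta(F)<\theta(e)\le\theta(e')<\theta(F')$.
An edge between SC writes is an $\mo$-edge or the $\po$-edge of a bridge.
Both strictly increase $f_x(\theta(w))$, where $x$ is the variable of $w$.
So there is no cycle.\qed
\end{proof}

Theorem~\ref{thm:descent} and Lemmas~\ref{lem:sound} and~\ref{lem:complete} give our main negative result.

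\begin{theorem}\label{thm:undec}
Parameterized reachability under RC11 is undecidable.
This holds for loop-free finite-state processes with eleven shared variables that use only relaxed reads, relaxed writes, SC writes and SC fences.
\end{theorem}

A loop-free description has finitely many executions for each number of threads.
Hence no computable function of the description bounds the number of threads needed to reach $\qf$.

The reduction also shows where the two C/C++ models differ.
Under C++20, every link satisfies $F\rel{\psc_{20}}w_2\rel{\psc_{20}}w_3\rel{\psc_{20}}F'$, so fence time can only increase along a chain.
RC11 lacks the last of these three edges.

\section{Conclusions and Future Work}
The possibility of cloning processes does not by itself make parameterized verification decidable.
Under RC11, the problem is undecidable for loop-free finite-state processes.
Under single-order models, it is decidable for every ADT for which the sequential problem is decidable.
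These models include C++20 and the two fragments of RC11 that use only one kind of SC instruction.

Being single-order is a sufficient condition, and we do not have a characterization of the decidable models.
Our general upper bounds need not be optimal for each model: for finite-state processes under RA, the bound of \cite{KGMC} is better.
The rank abstraction relies on the acyclicity of $\po\cup\rf$ and on all processes being identical.
It would be interesting to determine for which single-order models it extends to a leader process or to liveness properties.

\appendix
\section{Proof of Proposition~\ref{prop:models}}\label{app:models}
An expression $E$ over $\po$, $\rf$ and tests on instructions describes a set of paths.
Here $\po$ stands for a nonempty sequence of $\po$-steps, and the subscripts $=$ and $\neq$ restrict the endpoints.
The words of these paths form a regular language.
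A subscript is handled by remembering one variable, so a fixed expression has an automaton of polynomial size.
We write $E^\downarrow$ for the relation defined by this automaton.
The expressions are as follows, where $\hb$ is that of the respective model and
\[
T=[\Sc];(\po\ \cup\ \po_{\neq};\hb;\po_{\neq}\ \cup\ \hb_=);[\Sc].
\]
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
model & expression $E$\\\hline
SC & $\po$\\
RA & $\hb_=$\\
SRA & $\hb_=\ \cup\ \hb;[\W]$\\
C++20, RC11 without SC accesses & $\hb_=\ \cup\ \hb;[\Fsc];\hb\ \cup\ [\Sc];\spo;[\Sc]$\\
RC11 without SC fences & $\hb_=\ \cup\ [\W];T^+$\\\hline
\end{tabular}
\end{center}

As a relation, $E$ is restricted to accesses.
We always have $E\subseteq E^\downarrow\cup\rf\cup\rf;E^\downarrow$.
So acyclicity of $\eco\cup E^\downarrow$ implies acyclicity of $\eco\cup E$.
If an $\hb$-path begins with an $\rf$-step to $r$ and ends in $e\ne r$, then $r\rel\hb e$, by the definition of $\hb$.
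An $\spo$-path begins with a $\po$-step.
It follows that $\hb_=^\downarrow\subseteq\hb_=$, and that $E^\downarrow\subseteq E$ in the first four rows.
In these rows we may therefore work with $\eco\cup E$.
This settles SC.

Call an $\hb_=$-edge between two reads of equal position a \emph{twin edge}.
In a coherent execution, $\pos$ increases along $\eco$ and does not decrease along $\hb_=$.
This gives:
\begin{itemize}
\item[($*$)] The endpoints of a nonempty sequence of edges of $\eco\cup\hb_=$ are joined by an $\eco$-edge or a twin edge.
\end{itemize}
Hence an execution is coherent if and only if $\eco\cup\hb_=$ is acyclic.
This settles RA, and allows us to assume coherence in the remaining cases.

\smallskip\noindent\textbf{SRA.}
In a cycle of $\hb\cup\mo$, the maximal $\hb$-segments connect writes.
This gives a cycle of $\eco\cup E$.

Conversely, take a cycle of $\rf\cup\mo\cup\fr\cup E$.
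It contains a write, since $\hb$ is acyclic.
Consider the segment from one write $w$ to the next write $w'$.
All its edges but the last end in reads, and so belong to $\hb_=$.
If the last edge is in $\hb$, then $w\rel\hb w'$.
Otherwise $w\rel\mo w'$ by ($*$).
So $\hb\cup\mo$ has a cycle.

\smallskip\noindent\textbf{C++20.}
A cycle of $\psc_{20}$ uses an $\eco$-edge, since $\hb$ is acyclic.
From the end $a$ of one such edge to the start $b$ of the next, it passes through a sequence of SC events that are linked by $\spo$.
If one of them is a fence, then $a\rel{\hb;[\Fsc];\hb}b$.
Otherwise $a,b\in\Sc$ and $a\rel{\spo^?}b$, since $\spo$ is transitive.
So $\eco\cup E$ has a cycle.

Conversely, take a cycle of $\eco\cup E$, and call the edges given by the last two terms of $E$ \emph{global}.
The cycle contains a global edge.
By ($*$), we may assume that consecutive global edges are separated by nothing, by a twin edge, or by an $\eco$-edge.
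The last case occurs, since $\hb$ is acyclic.
Between consecutive $\eco$-edges lies a sequence of $\hb$-edges from some $a$ to some $b$, which starts and ends with a global edge.
If it contains an edge of $\hb;[\Fsc];\hb$, then $a\rel\hb F\rel\hb b$ for an SC fence $F$.
Otherwise $a,b\in\Sc$ and $a\rel\spo b$, because $\spo;\hb^?;\spo\subseteq\spo$.
Together with the $\eco$-edges, these pieces form a cycle of $\psc_{20}$.

\smallskip\noindent\textbf{RC11 without SC accesses.}
The previous argument also applies to the $\hb$ of RC11.
If all SC events are fences, then $\psc=[\Fsc];(\hb\cup\hb;\eco;\hb);[\Fsc]$.
In a cycle, an $\hb$-edge can be absorbed into a neighbouring edge.
So each of $\psc$ and $\psc_{20}$ is acyclic exactly if $[\Fsc];\hb;\eco;\hb;[\Fsc]$ is.

\smallskip\noindent\textbf{RC11 without SC fences.}
Here $\psc=T\cup[\Sc];(\mo\cup\fr);[\Sc]$.
Let $U=[\W];T^+$.
A cycle of $\psc$ uses an edge of $\mo\cup\fr$, and each such edge ends in a write.
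So it gives a cycle of $\eco\cup U$, and hence of $\eco\cup E^\downarrow$.

Conversely, a cycle of $\eco\cup E^\downarrow$ contains edges of $U^\downarrow$, and these end in SC accesses.
Let $a$ be the end of one such edge and let $(b,e)$ be the next one.
It suffices to show $a\rel{\psc^+}e$.
By ($*$), $a=b$ or $(a,b)$ is an $\eco$-edge or a twin edge.
The path that witnesses $(b,e)$ starts in an SC write $w$ with $w\rel{T^+}e$, where $w=b$ or $w\rel\rf b$.

If $\pos(a)\le\pos(w)$, then $a=w$ or $a\rel{(\mo\cup\fr)}w$, and we are done.
Otherwise $w\rel\rf b$ and $\pos(a)=\pos(b)$, so $a\rel{\hb_=^?}b$.
The first $T$-step $w\rel T e_1$ of the path begins with $\rf$, and therefore comes from the term $\hb_=$.
Thus $b\rel{\hb_=^?}e_1$, which gives $a\rel{T^?}e_1\rel{T^*}e$.
Finally $a\ne e$, since $a\rel{\hb^?}b\rel{(\po\cup\rf)^+}e$.
So $a\rel{T^+}e$.\qed

\section{Reachability in $\mathsf{PSO}(\adt)$}\label{app:pso}
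We use the memory order formulation of PSO \cite{SPARC}, with full fences.
On accesses, let
\[
\ppo=[\mathsf R];\po\ \cup\ \po;[\mathsf F];\po\ \cup\ [\W];\po_=;[\W].
\]
A finite collection of threads is PSO-consistent if its accesses have a total order ${<}\supseteq\ppo$ with the following property.
Every read returns the value of the $<$-last write to its variable among those that precede it in $<$ or in $\po$, and returns $d_{\mathsf{init}}$ if there is no such write.

Let $\Proc'$ behave like $\Proc$, but remember the last value that it has written to each variable.
It may execute a read of that value \emph{silently}, that is, as a $\mathtt{skip}$.
Let $\MM'$ be the single-order model of the expression $\ppo\cup\po_=$.

\begin{lemma}\label{lem:pso}
$\Proc$ reaches $\qf$ under PSO if and only if $\Proc'$ reaches $\qf$ under $\MM'$.
\end{lemma}
\begin{proof}
Take a PSO order $<$.
If a read is $<$-before a $\po$-earlier write to its variable, then it returns the last value that its thread has written to this variable.
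Make all such reads silent.
Every other read returns the last preceding write in $<$, or the initial value if there is none.
Define $\rf$ accordingly, and let $\mo$ be induced by $<$.
Then $\eco\cup\ppo\cup\po_=$ is contained in $<$.
The relation $\po\cup\rf$ is acyclic, because a cycle would decompose into edges of $\rf$ and $[\mathsf R];\po$.

Conversely, rank an $\MM'$-consistent execution of $\Proc'$ by Lemma~\ref{lem:rank}.
We extend $\ppo$ to the silent reads and use the following property:
\begin{itemize}
\item[($\dagger$)] A $\ppo$-predecessor of a read is a $\ppo$-predecessor of all later accesses of the thread.
\end{itemize}
For a silent read $r$, let $w_r$ be the last earlier write of its thread to the same variable.
Let $t(r)$ be the largest rank of a non-silent $\ppo$-predecessor of $r$, or $0$ if there is none.
By ($\dagger$), $t$ does not decrease along a thread, and all non-silent accesses after $r$ in its thread have rank at least $t(r)$.

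Turn every silent read with $\rho(w_r)\le t(r)$ into an ordinary read with source $w_r$ and rank $t(r)$.
The result is a ranked pre-execution.
Indeed, the new $\rf$-edges lie in $\po$, ranks do not decrease along $\ppo$ by the above, and the earlier writes of the thread to the same variable have rank at most $\rho(w_r)$.
For each remaining silent read $r$, all non-silent $\ppo$-predecessors still have rank at most $t(r)<\rho(w_r)$.

Apply the construction of Lemma~\ref{lem:unfold} to a thread that ends in $\qf$.
It changes only the ranks of writes that end a thread, so the last inequalities are preserved.
Let $<$ be the order of Lemma~\ref{lem:order}.
Insert the silent reads of each thread into $<$ in program order.
Put each directly after its $<$-last $\ppo$-predecessor, including those already inserted, or at the front if it has none.

By ($\dagger$) and induction, the extended order contains $\ppo$.
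Also by induction, all non-silent accesses before a silent read $r$ have rank at most $t(r)$.
Hence $r<w_r$, and PSO lets $r$ return the value of $w_r$.
Every other read follows the earlier writes of its thread to its variable, by $\po_=$.
So it returns the value of its source, or the initial value if it is initial.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:pso}]
By Lemma~\ref{lem:pso}, we can apply Section~\ref{sec:prov} to $\Proc'$ and $\MM'$.
The paths of $\MM'$ have no $\rf$-steps.
So the views can be dropped from the messages, which leaves polynomially many messages.
A provider is a register machine of polynomial size: it keeps its view and its last written values in registers, and evaluates \eqref{eq:view} one entry at a time.
We enumerate the maps $\pi$ and compute each $Z_\infty$ in polynomial space.

For the converse, we check that the construction of \cite{source} for TSO also works for PSO.
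Use one variable per register and two flags $x_s,x_c$.
The initial value $\bot$ is never written.
There are three roles.
\begin{itemize}
\item A simulator writes $0$ to all register variables and runs the register machine on them. At the target state it executes $\rd(x_s,\bot);\rd(x_c,1)$ and enters $\qf$.
\item A scheduler executes $\wt(x_s,1)$.
\item A verifier executes $\rd(x_s,1)$, reads $\bot$ from all register variables, and executes $\wt(x_c,1)$.
\end{itemize}
Suppose a simulator enters $\qf$.
Then some verifier has finished.
A read of $\bot$ precedes all writes to its variable in $<$.
So the register reads of the simulator precede all writes to $x_s$.
One of these precedes the reads of the verifier, which precede the writes to the respective register variables.
Hence each register read of the simulator returns its own last write, and the simulation is faithful.

Conversely, a run of the register machine is realized by one thread of each role.
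Let $<$ list the reads of the simulator except its last one, then the scheduler, the verifier, the last read of the simulator, and finally the writes of the simulator.

The last sentence of the theorem follows because \reach{\mathcal R(\adt)} is \pspace-complete for the trivial ADT and for a counter, and \exptime-complete for a stack \cite{source}.\qed
\end{proof}
\end{document}
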